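# Bases for the simple modules of partition algebras over an arbitrary field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bowman, De Visscher and Enyang constructed bases for the simple modules of the partition algebra over $\mathbb Q$, and for the radicals of its cell modules. We construct such bases over every field, for every parameter and rank. In characteristic $p$, the simple modules with a given label are controlled, in all ranks at once, by one simple module of one symmetric group. This gives a dimension formula and a modular branching rule. We also obtain closed combinatorial rules in ranges where the rank is arbitrarily large compared with $p$. In characteristic zero we obtain orthogonal bases in every alcove.

## 1. Introduction

Let $F$ be a field and $\delta\in F$. Write $\ell=2k+\varepsilon$ with $\varepsilon\in\{0,1\}$. As in [BDE], $P_{2k}(\delta)$ is the partition algebra on $k$ strands and $P_{2k+1}(\delta)$ is the intermediate algebra. Modules are right modules.

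For a partition $\lambda$ of $m\le k$, let $\Delta_\ell(\lambda)$ be the cell module, and let $L_\ell(\lambda)$ be its quotient by the radical of its bilinear form. We write $\lambda[N]=(N-m,\lambda_1,\lambda_2,\dots)$ and $[N]=\{1,\dots,N\}$.

### 1.1 Previous results

In characteristic zero, the composition factors of $\Delta_\ell(\lambda)$ were found by Martin [Mar] and Doran–Wales [DW]. Over $\mathbb Q$, with $\delta\in\mathbb Z_{\ge0}$, the main theorem of [BDE] (Theorem 6.5 and Corollary 6.6) concerns a basis $\{g_t\}$ of $\Delta_\ell(\lambda)$ indexed by paths. The non-permissible paths give a basis of the radical, and the permissible paths give a basis of $L_\ell(\lambda)$. In the first alcove the latter basis is orthogonal. Benkart, Halverson and Harman [BHH] gave a Stirling number formula for the dimensions in that alcove.

In characteristic $p$, the simple modules were classified by Xi [Xi] and the blocks by Bowman, De Visscher and King [BDK]. King [Ki] and Shalile [Sh] found the decomposition numbers for $k<p$. King also treated $k=p$, $\delta=p-1$. I know of no general basis theorem, dimension formula or branching rule for the simple modules in characteristic $p$.

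### 1.2 Bases in characteristic $p$

Let $\pi$ be a set partition of $[k]$ if $\varepsilon=0$, or of $[k]\cup\{*\}$ if $\varepsilon=1$. Call a block *free* if it does not contain $*$, and let $j=j(\pi)$ be the number of free blocks. Let $U$ be a standard $\lambda$-tableau with distinct entries taken from $[j]$. The cell module has an explicit basis $\{v_{\pi,U}\}$ indexed by these pairs; see (3.1).

**Setting for Theorems 1–3.** Let $\operatorname{char}F=p$, let $\delta\in\mathbb F_p$, and let $\lambda$ be $p$-restricted. We exclude the case $\lambda=\varnothing$, $\delta=0$, $\varepsilon=0$, in which $L_\ell(\lambda)=0$ for $\ell>0$. Put
$$N=\min\{N'\ge m+\lambda_1: N'\equiv\delta-\varepsilon \bmod p\},\qquad n=N+\varepsilon\ge1,\qquad \nu=\lambda[N].$$
By minimality of $N$, the partition $\nu$ is $p$-restricted. It does not depend on $k$.

Let $S_\nu$ be the Murphy cell module of $\mathfrak S_N$, with standard basis $\{u_T\}$ and simple head $D_\nu$. For a standard tableau $T$, let $a(T)$ be the largest $a$ such that $1,\dots,a$ lie in the first row.

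Call a set $\mathcal T$ of standard $\nu$-tableaux *adapted* if, for every $a$, the $u_T$ with $T\in\mathcal T$ and $a(T)\ge a$ give a basis of the span in $D_\nu$ of all $u_T$ with $a(T)\ge a$. Adapted sets exist. List the tableaux by decreasing $a(T)$, and keep those whose row of the Gram matrix of $S_\nu$ is independent, modulo $p$, of the earlier rows.

For $(\pi,U)$ with $j\le N$, define a $\nu$-tableau $U^+$ as follows. Add $N-j$ to every entry of $U$, then put the unused elements of $[N]$, in increasing order, in a new first row.

Let $V_\ell$ be the permutation module of $\mathfrak S_N$ on $[n]^k$. Write $\operatorname{PHom}$ for the space of homomorphisms that factor through a projective module. Put $\sigma_a=\sum_{g\in\mathfrak S_a}g$.

**Theorem 1.** Let $\mathcal T$ be adapted. The following hold for every $k\ge m$.

1. The $v_{\pi,U}$ with $j\le N$ and $U^+\in\mathcal T$ give a basis of $L_\ell(\lambda)$.
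2. The radical of $\Delta_\ell(\lambda)$ has a basis consisting of the $v_{\pi,U}$ with $j>N$, together with the vectors
$$v_{\pi,U}-\sum_{W^+\in\mathcal T}c_{UW}\,v_{\pi,W}\qquad(j\le N,\ U^+\notin\mathcal T).$$
Here the coefficients are defined by $u_{U^+}=\sum c_{UW}u_{W^+}$ in $D_\nu$.
3. $L_\ell(\lambda)\cong\operatorname{PHom}_{\mathfrak S_N}(V_\ell,D_\nu)$. In terms of Stirling numbers of the second kind,
$$\dim L_\ell(\lambda)=\sum_{j=m}^{N}{k+\varepsilon\brace j+\varepsilon}\dim D_\nu\sigma_{N-j}.$$

So one finite set $\mathcal T$ serves for all $k$. Some input from symmetric groups is unavoidable, because $L_{2m}(\lambda)=D_\lambda$. I do not give a closed rule for $\mathcal T$ in general. The next theorem gives closed rules in several ranges.

### 1.3 Closed rules and paths

A *walk* is a sequence of partitions, each obtained from the previous one by adding or removing a node. Suppose a step leads from a $p$-core to a partition of $p$-weight one. By Lemma 5.1, exactly one other node of the same residue could have been added (or removed) instead. Call the step *low* if it leads to the lexicographically smaller of the two results.

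A walk is *good* if it ends at a core, or if it contains a core and the step after its last core is low. A standard tableau is regarded as a walk from $\varnothing$.

A *path* to $\lambda$ is, as in [BDE], a sequence $t=(\mu^0=\varnothing,\mu^1,\dots,\mu^\ell=\lambda)$ in which odd steps remove at most one node and even steps add at most one. Put $N_q=n$ for $q$ even and $N_q=n-1$ for $q$ odd. Call $t$ *dominant* if every $\mu^q[N_q]$ is a partition. We identify a dominant path with the resulting walk from $(n)$ to $\nu$.

For dominant $t$, let $r_q$ be the row in which step $q$ of this walk takes place. Define $b_t\colon V_\ell\to S_\nu$ on a tuple $\mathbf x\in[n]^k$ as follows.

- Start with the one-row tabloid on $[n]$.
- For $i=1,\dots,k$, move the number $x_i$ from row $r_{2i-1}$ to row $r_{2i}$.
- If $\ell$ is odd, finally delete $n$ from row $r_\ell$.

If some number is not in the required row, put $b_t(\mathbf x)=0$. Otherwise put $b_t(\mathbf x)=u_T$, where $T$ is the resulting tabloid.

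Give the vertex $\mu=\mu^q$ of any path the coordinates $\xi_0=N_q-|\mu|$ and $\xi_r=\mu_r-r$ for $r\ge1$. Define affine walls and alcoves by
$$H_r:\ \xi_0-p=\xi_r\quad(r\ge1),\qquad A_r:\ \xi_{r-1}>\xi_0-p>\xi_r\quad(r\ge2).$$
Call $t$ *permissible* if it never meets the wall $\xi_0=\xi_1$ and, in case it ends in some $A_r$, it last enters $A_r$ from $H_{r-1}$.

Let $g_t$ be the projection of the Enyang–Goodman basis vector $\mathsf m_t$ onto the generalised Jucys–Murphy eigenspace belonging to $t$. In characteristic zero this is the vector used in [BDE].

**Theorem 2.**

1. The maps $b_t$ with $t$ dominant, composed with $S_\nu\to D_\nu$, span $L_\ell(\lambda)$.
2. If $\nu$ is a $p$-core, or $n<2p$, or $k<p$, then the $b_t$ with $t$ dominant and good give a basis.
3. If $\nu$ is a $p$-core, or $N<2p$, or $\lambda_1+\lambda'_1\le p$, then the good standard $\nu$-tableaux form an adapted set.
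4. If $k<p$, the $g_t$ with $t$ not permissible form a basis of the radical of $\Delta_\ell(\lambda)$. The remaining $g_t$ give a basis of $L_\ell(\lambda)$.

Part 3 makes the basis in Theorem 1(1) completely explicit **for every $\lambda$ with $|\lambda|<p$ and every rank $k$**. Part 4 is the direct extension of the theorem of [BDE]. For fixed $\ell$, a fixed integer $\delta\ge0$ and large $p$, our permissibility condition is exactly theirs.

### 1.4 Branching, and the remaining parameters

Write $\bar\alpha$ for the partition $\alpha$ with its first row deleted. Let $Y=\operatorname{Res}_{\mathfrak S_{N-1}}D_\nu$ if $\ell$ is even, and $Y=\operatorname{Ind}^{\mathfrak S_{N+1}}D_\nu$ if $\ell$ is odd. Kleshchev's rule gives the multiplicity-free socle $\operatorname{soc}Y=\bigoplus_\alpha D_\alpha$ explicitly.

**Theorem 3.** If $m<k$, the restriction of $L_\ell(\lambda)$ to $P_{\ell-1}(\delta)$ has socle $\bigoplus_\alpha L_{\ell-1}(\bar\alpha)$. The restriction is semisimple if and only if $Y$ is.

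The last theorem covers all fields and parameters not covered by Theorem 1. Write $c(b)$ for the content of a node $b$.

**Theorem 4.** Let $F$, $\delta$ and $\lambda$ be arbitrary.

1. Suppose $\operatorname{char}F$ is $0$ or exceeds $k$. Then $\Delta_\ell(\lambda)$ has an orthogonal basis $\{w_{\pi,R}\}$ that is independent of $\delta$. Here $R$ runs over the standard tableaux of shapes $\mu\vdash j(\pi)$ such that $\mu/\lambda$ is a horizontal strip. For nonzero constants $\kappa_R$,
$$\langle w_{\pi,R},w_{\pi,R}\rangle=\kappa_R\prod_{b\in\mu/\lambda}\bigl(\delta-\varepsilon-m-c(b)\bigr).$$
Hence the vectors for which this product vanishes form a basis of the radical, and the others give an orthogonal basis of $L_\ell(\lambda)$.
2. Suppose $\delta$ is not in the image of $\mathbb Z$. Choose a set of standard tableaux giving a basis of $D_\lambda$. Then the $v_{\pi,U}$ for which the standardisation of $U$ lies in this set give a basis of $L_\ell(\lambda)$.

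Part 2 is the easy generic case and is included for completeness.

**Sources of ideas.** The orbit basis is standard [BH]. Related block reductions of Gram matrices appear in [KP], and related horizontal strip decompositions in [EA]. Reading tensor space as iterated induction and restriction follows [HR, BV]. Connections with Schur algebras and Young modules appear in [MW, Ha, Do]. That viewpoint, together with Steinberg's tensor product theorem, suggested the choice of $N$, but the proofs do not use it. Lemma 5.1(2) is a case of Scopes' bijection [Sc].

## 2. Facts about symmetric groups

**(S1) Cell modules** [M1, Chapter 3]. The module $S_\alpha$ is defined over $\mathbb Z$. It is a quotient of the permutation module $M^\alpha$ on tabloids, and $u_T$ is the image of the tabloid of $T$. The standard tableaux give a basis.

Let $u_\alpha$ correspond to the row-reading tableau, and let $\sigma_\alpha$ be the sum over its row group. There is an invariant symmetric form satisfying
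$$v\sigma_\alpha=\langle v,u_\alpha\rangle u_\alpha\qquad(v\in S_\alpha).$$
In particular $\langle u_\alpha,u_\alpha\rangle=\prod_i\alpha_i!$.

In characteristic $p$, the quotient $D_\alpha$ by the radical is nonzero exactly when $\alpha$ is $p$-restricted, and is then absolutely simple. The ordinary character of its projective cover $Q_\alpha$ is $\chi^\alpha$ plus a sum of characters $\chi^\beta$ with $\beta\rhd\alpha$.

**(S2) Blocks** [JK, Fa]. Blocks are determined by the multiset of residues, or equivalently by the $p$-core. The weight is the number of hook lengths divisible by $p$. Weight zero means defect zero.

Let $d_i(\alpha)$ be the number of addable $i$-nodes minus the number of removable $i$-nodes. It depends only on the block. Adding an $i$-node changes the weight by $d_i(\alpha)-1$. Removing one changes it by $-d_i(\alpha)-1$.

**(S3) Filtrations** [EG, §4; GKT; M2]. Let $\alpha\vdash N$, and let $K$ be $\operatorname{Res}S_\alpha$ or $\operatorname{Ind}S_\alpha$, over $\mathbb Z$. Let $\beta$ be obtained from $\alpha$ by removing, respectively adding, a node in row $r$.

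- In the first case, let $\theta_\beta\colon M^\beta\to\operatorname{Res}M^\alpha$ insert $N$ in row $r$.
- In the second, let $\theta_\beta\colon M^\beta\to\operatorname{Ind}M^\alpha=M^{(\alpha,1)}$ sum over all ways of moving one entry of row $r$ to the extra row.

Let $K^{\unrhd\beta}$ be the sum of the images in $K$ of the $\theta_\gamma$ with $\gamma\unrhd\beta$, and define $K^{\rhd\beta}$ similarly. These submodules filter $K$, and $\theta_\beta$ induces an isomorphism $S_\beta\cong K^{\unrhd\beta}/K^{\rhd\beta}$.

**(S4) Modular branching** [Kl, §11.2, with transposed labels]. Every nonzero block component of $\operatorname{Res}D_\nu$ or $\operatorname{Ind}D_\nu$ is self-dual with simple socle $D_\alpha$. The partition $\alpha$ is obtained by removing the good node, or adding the cogood node, of the relevant residue.

**Invariants.** Let $\Lambda_a$ be the lattice of $\mathfrak S_a$-invariants in $S_{\nu,\mathbb Z}$. Then
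$$\Lambda_a\text{ has }\mathbb Z\text{-basis }\{u_T: T\text{ standard},\ a(T)\ge a\}.\tag{2.1}$$
Indeed, these vectors are invariant, they span a direct summand of the abelian group $S_{\nu,\mathbb Z}$, and their number is the rank of $\Lambda_a$ by Young's rule.

## 3. The form on a cell module

### 3.1 Diagrams

Fix $\varepsilon$. Let $P(a,b)$ be the free $\mathbb Z[z]$-module on the set partitions of $[a]\sqcup[b]'$, with one extra point $*$ if $\varepsilon=1$. Diagrams are composed by concatenation, identifying the points $*$. Each closed component not containing $*$ contributes a factor $z$. Then $P(k,k)=P_\ell(z)$. Write $d^*$ for the reflection of $d$.

For any $n=N+\varepsilon$, a diagram $d\in P(a,b)$ has a matrix indexed by $[n]^a\times[n]^b$. The entry $d(\mathbf x,\mathbf y)$ is $1$ if the labelling $(\mathbf x,\mathbf y,*\mapsto n)$ is constant on blocks, and $0$ otherwise. This respects composition at $z=n$.

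By Möbius inversion, the *orbit element*
$$o_d=\sum_{d'\text{ a coarsening of }d}\operatorname{M\ddot ob}(d,d')\,d'$$
has as its matrix the indicator function of the labellings whose equality pattern is exactly $d$. Two consequences follow. First, $P_\ell(n)\to\operatorname{End}_{\mathfrak S_N}(V_\ell)$ is onto over any ring. Second, identities between diagrams can be checked on matrices for all large $n$.

Identifying $[n]^k$ with $[n]^k\times\{n\}$ gives
$$V_{2k+1}=\operatorname{Res}V_{2k},\qquad V_{2k+2}=\operatorname{Ind}V_{2k+1}.$$
An element of $P_{\ell-1}(n)$ acts on $V_\ell$ by the restriction or induction of its action on $V_{\ell-1}$.

Let $H(m,k)$ be the quotient of $P(m,k)$ by the span of the diagrams that factor through fewer than $m$ points. It has a basis of diagrams whose $m$ top points lie in distinct free blocks, each meeting the bottom row. The standard description of the cell module [Xi, DW, EG] is
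$$\Delta_\ell(\lambda)=S_\lambda\otimes_{\mathfrak S_m}H(m,k),\qquad \langle u\otimes d,u'\otimes d'\rangle=\langle u\cdot dd'^*,u'\rangle.$$
Here non-permutation diagrams in $P(m,m)$ act on $S_\lambda$ as zero.

Order the free blocks $B_1,\dots,B_j$ of $\pi$ by their largest elements. We use three kinds of element.

- $\iota_\pi\in P(j,k)$ is obtained from $\pi$, placed on the bottom row, by joining the top point $i$ to $B_i$.
- $E_j\in P(j,j)$ is the orbit element of the identity. Its matrix projects onto the tuples with distinct entries in $[N]$.
- For an injection $f\colon[m]\to[j]$, the diagram $d_f\in P(m,j)$ has blocks $\{b,f(b)'\}$ and otherwise singletons.

If $f$ carries the row-reading $\lambda$-tableau to $U$, define
$$v_{\pi,U}=u_\lambda\otimes d_fE_j\iota_\pi.\tag{3.1}$$

The $d_f\iota_\pi$ are exactly the basis diagrams of $H(m,k)$. Moreover, $d_fE_j\iota_\pi-d_f\iota_\pi$ involves only strictly coarser bottom partitions. Hence the $v_{\pi,U}$ form a basis of $\Delta_\ell(\lambda)$. No closed components arise in (3.1), so this basis is independent of $z$.

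On matrices one sees that $E_j\iota_\pi\iota_{\pi'}^*E_{j'}$ equals $E_j$ if $\pi=\pi'$, and $0$ otherwise. Thus **the summands belonging to different $\pi$ are orthogonal**. We now compute the form on each summand in two ways.

### 3.2 Comparison with a symmetric group

**Proposition 3.1.** Let $N\ge m+\lambda_1$ be any integer, and put $n=N+\varepsilon$ and $\nu=\lambda[N]$. Over $\mathbb Z$, with $z=n$, there is a surjective module homomorphism
$$\psi\colon\Delta_\ell(\lambda)\longrightarrow\operatorname{Hom}_{\mathfrak S_N}(V_\ell,S_\nu)=\bigoplus_{\pi:\ j\le N}\Lambda_{N-j}.$$
For $j\le N$, it sends $v_{\pi,U}$ to $u_{U^+}$ in the summand $\pi$, and
$$\langle v_{\pi,U},v_{\pi,W}\rangle=\frac{\langle u_{U^+},u_{W^+}\rangle}{(N-j)!}.\tag{3.2}$$
For $j>N$, both $\psi$ and the form vanish on the summand $\pi$.

*Proof.* The orbits of $\mathfrak S_N$ on $[n]^k$ are the equality patterns $\pi$ with $j\le N$. Represent the orbit $\pi$ by the tuple with value $N-j+i$ on $B_i$ and value $n$ on the block of $*$. Its stabiliser is $\mathfrak S_{N-j}$. Evaluation at these tuples gives the displayed decomposition.

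Work first over $\mathbb Q$. Let $\mathcal W_k$ be the space of equivariant functions $[n]^k\to S_\nu$. Diagrams act by $(\phi d)(\mathbf y)=\sum_{\mathbf x}d(\mathbf x,\mathbf y)\phi(\mathbf x)$. The diagram $d^*$ is adjoint to $d$ for the forms
$$(\phi,\phi')=\frac1{N!}\sum_{\mathbf x}\langle\phi(\mathbf x),\phi'(\mathbf x)\rangle.$$
The orbit $\pi$ has $N!/(N-j)!$ elements, so on that summand this form is $\langle\,,\rangle/(N-j)!$.

By (2.1), $\mathcal W_k=0$ for $k<m$, and $\mathcal W_m=\mathbb Q\Lambda_{\nu_1}$. By Pieri's rule the latter is isomorphic to $S_\lambda$ as an $\mathfrak S_m$-module. The invariants of the Young subgroup $\mathfrak S_\lambda$ in it are spanned by $u_\nu$. We may therefore choose the isomorphism $u\mapsto\phi_u$ so that $u_\lambda$ corresponds to $u_\nu$. It is an isometry, since invariant forms on $S_\lambda$ are proportional and $\langle u_\nu,u_\nu\rangle=\nu_1!\,\langle u_\lambda,u_\lambda\rangle$.

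Diagrams factoring through fewer than $m$ points kill $\mathcal W_m$. Hence $\psi(u\otimes d)=\phi_ud$ is a well-defined homomorphism, and it preserves the forms.

The function $\phi d_fE_j$ takes the value $\phi(\mathbf y\circ f)$ at tuples $\mathbf y$ with distinct entries in $[N]$, and is zero elsewhere. This gives the stated value of $\psi(v_{\pi,U})$, and hence the statements about the form.

Finally, every standard $T$ with $a(T)\ge N-j$ is $U^+$ for exactly one $U$. By (2.1), $\psi$ is defined and surjective over $\mathbb Z$. ∎

### 3.3 A Jucys–Murphy formula

Put $I=\{m+1,\dots,j\}$, $s=j-m$ and $\zeta=z-\varepsilon-m$. Identify the summand $\pi$ with
$$M_j=\operatorname{Ind}_{\mathfrak S_m\times\mathfrak S_I}^{\mathfrak S_j}(S_\lambda\boxtimes\mathbf 1),$$
writing $u\otimes f$ for $u\otimes d_fE_j\iota_\pi$.

This module has the induced form $(\,,)_0$. It is given by $(u\otimes f,u'\otimes g)_0=\langle uw,u'\rangle$ if $f=g\circ w$ with $w\in\mathfrak S_m$, and is zero if $f$ and $g$ have different images.

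Let $f_0\colon[m]\to[j]$ be the inclusion, and let $X_i=\sum_{b<i}(b,i)$. The product $\prod_{i\in I}(\zeta-X_i)$ commutes with $\mathfrak S_m\times\mathfrak S_I$. So there is an endomorphism $\Phi$ of $M_j$ with
$$\Phi(u\otimes f_0)=(u\otimes f_0)\prod_{i\in I}(\zeta-X_i).$$

**Proposition 3.2.** On $M_j$, over $\mathbb Z[z]$, we have $\langle v,v'\rangle=(\Phi v,v')_0$.

*Proof.* Both sides are $\mathfrak S_j$-invariant, so we may take $v=u\otimes f_0$ and $v'=u'\otimes g$. Put $r=|I\cap\operatorname{im}g|$ and
$$C_r=(\zeta-r)(\zeta-r-1)\cdots(\zeta-s+1).$$
Let $\rho\in P(m,m)$ have a block $\{b,c'\}$ whenever $g(c)=b$, and otherwise singletons.

The $(\mathbf x,\mathbf x')$ entry of $d_{f_0}E_jd_g^*$ counts the injective $\mathbf y\in[N]^j$ with $\mathbf y\circ f_0=\mathbf x$ and $\mathbf y\circ g=\mathbf x'$. Such tuples exist only if $(\mathbf x,\mathbf x')$ has pattern $\rho$, and then $m+r$ of their entries are prescribed. Thus $d_{f_0}E_jd_g^*=C_r\,o_\rho$.

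A permutation that coarsens $\rho$ matches $r$ pairs of singletons, so its Möbius coefficient is $(-1)^r$. Call an injection $h\colon[m]\to[j]$ *special* if $h(b)\in\{b\}\cup I$ for all $b$. A permutation $w$ coarsens $\rho$ exactly when $g\circ w$ is special. Therefore
$$\langle v,v'\rangle=\sum_{h\text{ special}}(-1)^{r(h)}C_{r(h)}\,(u\otimes h,v')_0,\qquad r(h)=|I\cap\operatorname{im}h|.\tag{3.3}$$

On the other hand, each factor $\zeta-X_i$ either starts a new cycle or inserts $i$ into an existing cycle. Hence
$$\prod_{i\in I}(\zeta-X_i)=\sum_w(-1)^{s-e(w)}\zeta^{e(w)}w.$$
Here $w$ runs over the permutations in which $1,\dots,m$ lie in distinct cycles, and $e(w)$ counts the cycles disjoint from $[m]$.

The restriction $h$ of such a $w$ to $[m]$ is special. The $w$ with a given restriction $h$ are built as follows. Start from the $r(h)$ transpositions $(b,h(b))$ with $h(b)\in I$, and add the other elements of $I$ one at a time. Each either starts a cycle, with weight $\zeta$, or is inserted directly after an element of $I$ already present, with weight $-1$. The total weight is $(-1)^{r(h)}C_{r(h)}$, in agreement with (3.3). ∎

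**Proof of Theorem 4.** (1) By Pieri's rule, $M_j=\bigoplus_\mu S_\mu$, summed over the horizontal strips $\mu/\lambda$ of size $s$. Take Young's seminormal basis $\{w_{\pi,R}\}$ in each summand. These are joint eigenvectors of the self-adjoint operators $X_i$, with distinct eigenvalue sequences. So they are orthogonal for the nondegenerate form $(\,,)_0$, with nonzero norms $\kappa_R$.

The subspace $S_\lambda\otimes f_0$ generates $M_j$, so its projection to $S_\mu$ is nonzero. That projection is $\lambda$-isotypic for $\mathfrak S_m$. Thus $\Phi$ acts on $S_\mu$ by the scalar $\prod_{b\in\mu/\lambda}(\zeta-c(b))$. Now apply Proposition 3.2.

(2) The same calculation over $\mathbb Q(z)$ shows that $\det\Phi$ is a product of factors $z-c$ with $c\in\mathbb Z$. So $\Phi$ is invertible at $z=\delta$. The radical is then that of $(\,,)_0$, which is induced from the radical of $S_\lambda$. ∎

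## 4. Proofs of Theorems 1 and 3

From now on we use the setting of §1.2. The following lemma is where the minimality of $N$ enters.

**Lemma 4.1.** If $\nu$ is $p$-restricted, then $\Lambda_a\otimes F=S_{\nu,F}\,\sigma_a$ inside $S_{\nu,F}$.

*Proof.* The inclusion $\supseteq$ already holds over $\mathbb Z$.

The form on $S_{\nu,F}$ is nonzero and $u_\nu$ generates the module, so $\langle v,u_\nu\rangle\ne0$ for some $v$. By (S1), $u_\nu\in S_{\nu,F}\sigma_\nu$. Translating, every $u_T$ lies in the image of the sum over the row group of $T$. If $a(T)\ge a$, that group contains $\mathfrak S_a$, so $u_T\in S_{\nu,F}\sigma_a$. Now use (2.1). ∎

Induction and restriction preserve projectives, so both Frobenius reciprocities preserve $\operatorname{PHom}$. By Higman's criterion, a map factors through a projective exactly when it is the sum of the conjugates of a linear map. Hence
$$\operatorname{PHom}_{\mathfrak S_N}\bigl(\operatorname{Ind}_{\mathfrak S_a}^{\mathfrak S_N}F,\ D_\nu\bigr)=D_\nu\sigma_a=\text{the image of }\Lambda_a\otimes F\text{ in }D_\nu.\tag{4.1}$$

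**Proof of Theorem 1.** Since $n\equiv\delta$, we may reduce Proposition 3.1 modulo $p$. The summands with $j>N$ lie in the radical.

Fix $\pi$ with $j\le N$, and put $a=N-j$. By (3.2) and the surjectivity of $\psi$, the form $B=\langle\,,\rangle/a!$ is integral on $\Lambda_a$. The form on the summand $\pi$ is the pullback of $B$. For $v\in\Lambda_a$ and $v'\in S_{\nu,\mathbb Z}$ we have
$$B(v,v'\sigma_a)=\langle v\sigma_a,v'\rangle/a!=\langle v,v'\rangle.$$
The identity $B(v,v'\sigma_a)=\langle v,v'\rangle$ persists over $F$. By Lemma 4.1, the vectors $v'\sigma_a$ exhaust $\Lambda_a\otimes F$. Therefore
$$\operatorname{rad}B_F=(\Lambda_a\otimes F)\cap\operatorname{rad}S_{\nu,F}.$$

Consequently, the radical of $\Delta_\ell(\lambda)$ is exactly the kernel of the homomorphism
$$\Delta_\ell(\lambda)\to\operatorname{Hom}_{\mathfrak S_N}(V_\ell,D_\nu)$$
induced by $\psi$. On the summand $\pi$ this map is $v_{\pi,U}\mapsto u_{U^+}$. Parts 1 and 2 now follow from (2.1) and the definition of an adapted set.

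By (4.1), the image is $\operatorname{PHom}(V_\ell,D_\nu)=\bigoplus_\pi D_\nu\sigma_{N-j}$. Counting the $\pi$ with $j$ free blocks gives part 3. ∎

Since $D_\nu\sigma_a\ne0$ for $a\le\nu_1$, and $n\ge1$, the formula also shows that $L_\ell(\lambda)\neq0$ for all $k\ge m$.

**Lemma 4.2.** Let $V$ and $Y$ be finite-dimensional modules for a symmetric group over $F$.

1. The functor $\operatorname{PHom}(V,-)$ preserves injections and surjections.
2. $\dim\operatorname{PHom}(V,D_\alpha)$ is the multiplicity of $Q_\alpha$ as a direct summand of $V$.
3. Every nonzero $\operatorname{End}(V)$-submodule of $\operatorname{PHom}(V,Y)$ contains $\operatorname{PHom}(V,D)$ for some simple submodule $D\subseteq Y$.

*Proof.* (1) Injections are clear. For surjections, use the lifting property of projectives.

(2) A nonzero map to $D_\alpha$ that factors through a projective factors through $Q_\alpha\to D_\alpha$. The resulting map to $Q_\alpha$ is onto, and so splits. Thus a module with no summand $Q_\alpha$ contributes nothing, while each summand $Q_\alpha$ contributes one dimension.

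(3) Let $\phi\ne0$ lie in the submodule, and choose a simple $D\subseteq\operatorname{im}\phi$. Consider a composite $V\to Q\to D$ with $Q$ projective. Lifting $Q\to D$ through $\phi$ expresses this composite as $\phi\circ\theta$ with $\theta\in\operatorname{End}(V)$. ∎

**Proof of Theorem 3.** By Theorem 1 and Frobenius reciprocity, the restriction of $L_\ell(\lambda)$ is $\operatorname{PHom}(V_{\ell-1},Y)$.

Let $Y_i$ be a nonzero block component of $Y$, with socle $D_\alpha$. Since $\alpha$ is restricted and has size $N_{\ell-1}$, it is the partition attached to $\bar\alpha$ at level $\ell-1$ in §1.2. The assumption $m<k$ gives $|\bar\alpha|\le\lfloor(\ell-1)/2\rfloor$. Hence
$$\operatorname{PHom}(V_{\ell-1},D_\alpha)=L_{\ell-1}(\bar\alpha)\ne0.$$
The algebra $P_{\ell-1}(\delta)$ maps onto $\operatorname{End}(V_{\ell-1})$. So by Lemma 4.2(3), this is the unique simple submodule of $\operatorname{PHom}(V_{\ell-1},Y_i)$. This proves the socle formula, and also semisimplicity when $Y$ is semisimple.

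Suppose $Y_i$ is not simple. By self-duality there is a surjection $Y_i\to D_\alpha$, and it kills the socle. By Lemma 4.2(1), it induces a nonzero map on $\operatorname{PHom}(V_{\ell-1},Y_i)$ that kills the socle. So this module is not semisimple. ∎

## 5. Walks and the proof of Theorem 2

### 5.1 Weight one

**Lemma 5.1.**

1. If adding (removing) an $i$-node takes a core to a partition of weight one, then the core has exactly two addable (removable) $i$-nodes.
2. Suppose adding (removing) an $i$-node takes a partition $\alpha$ of weight one to another of weight one. Then every partition in the block of $\alpha$ has exactly one addable (removable) $i$-node. Adding (removing) these nodes preserves the strict lexicographic order.

*Proof.* Consider adding. By (S2), $d_i=2$ in case 1, and $d_i=1$ throughout the block in case 2. There is no removable $i$-node, since removing one would give negative weight. This proves the counts, and the counts for removal follow in the same way.

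In case 2, adding and removing are therefore inverse bijections between two blocks. So it suffices to prove that adding preserves the order.

Let $\beta>\gamma$ first differ in row $r$. If either receives its node above row $r$, then both receive the same node. Otherwise row $r$ still decides the comparison, unless $\gamma$ receives its node in row $r$, $\beta$ receives its node lower down, and $\beta_r=\gamma_r+1$. In that case $(r,\beta_r)$ is an $i$-node of $\beta$, so it is not removable. Thus $\beta_{r+1}=\beta_r>\gamma_{r+1}$, and row $r+1$ decides in favour of $\beta$. ∎

### 5.2 A basis indexed by walks

We treat paths and tableaux together. In this subsection, let $N_0,\dots,N_\ell$ be any nonnegative integers with successive differences $\pm1$. Let $V_0$ be the trivial $\mathfrak S_{N_0}$-module, and obtain $V_q$ from $V_{q-1}$ by induction or restriction to $\mathfrak S_{N_q}$. By Mackey's theorem, $V_q$ is a direct sum of modules $\operatorname{Ind}_{\mathfrak S_a}^{\mathfrak S_{N_q}}\mathbf 1$.

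Consider walks $t=(\alpha^0,\dots,\alpha^\ell)$ with $\alpha^0=(N_0)$ and $\alpha^q\vdash N_q$. Write $t^-$ for $t$ without its last step. For two walks with the same end, write $s\succ t$ if $s$ is the more dominant at the last place where they differ.

Define $\tilde b_t\colon V_\ell\to M^{\alpha^\ell}$ recursively. It is the identity for $\ell=0$. For $\ell>0$, it corresponds to $\theta_{\alpha^{\ell-1}}\circ\tilde b_{t^-}$ under Frobenius reciprocity. Let $b_t$ be its composite with $M^{\alpha^\ell}\to S_{\alpha^\ell}$.

An adding step inserts the new number in the prescribed row. A removing step deletes the largest number if it lies in the prescribed row, and gives zero otherwise. So, by equivariance, for alternating sizes $n,n-1,n,\dots$ this is the map of §1.3.

Call a walk *tame* if all its partitions after the last core have weight one. If there is no core, we require this of all its partitions.

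**Proposition 5.2.** Let $\nu\vdash N_\ell$ be $p$-restricted. The $b_t$, for walks $t$ ending at $\nu$, span $\operatorname{PHom}(V_\ell,D_\nu)$. If all these walks are tame, then the good ones give a basis.

*Proof.* **Step 1: the $b_t$ form a $\mathbb Z$-basis of $\operatorname{Hom}(V_\ell,S_\nu)$, for any $\nu$.**

We use induction on $\ell$. Frobenius reciprocity identifies this space with $\operatorname{Hom}(V_{\ell-1},K)$, where $K$ is as in (S3). By left exactness there are embeddings
$$\operatorname{Hom}(V_{\ell-1},K^{\unrhd\beta})\big/\operatorname{Hom}(V_{\ell-1},K^{\rhd\beta})\hookrightarrow\operatorname{Hom}(V_{\ell-1},S_\beta).\tag{5.1}$$
If $\alpha^{\ell-1}=\beta$, then $b_t$ maps to $b_{t^-}$. These vectors form a basis of the target by induction, which proves the claim.

For restricted $\nu$, (4.1) gives a surjection
$$\operatorname{Hom}_{\mathbb Z\mathfrak S_{N_\ell}}(V_\ell,S_\nu)\otimes F\longrightarrow\operatorname{PHom}(V_\ell,D_\nu).\tag{5.2}$$
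This proves the spanning statement.

**Step 2: residue sequences.**

Work over $\mathbb Z_{(p)}$. Taking block components after each induction or restriction gives $V_\ell=\bigoplus_{\mathbf i}V(\mathbf i)$, indexed by residue sequences. The character of $V(\mathbf i)$ is the sum of $\chi^{\alpha^\ell}$ over all walks with residue sequence $\mathbf i$.

Let $E(\mathbf i)$ be the projection onto $V(\mathbf i)$. If $t$ has residue sequence $\mathbf i$, then
$$b_t\circ E(\mathbf i)\in b_t+\sum_{s\succ t}\mathbb Z_{(p)}b_s.\tag{5.3}$$
Indeed, the last block projection does not affect a map to $S_\nu$. The earlier projections commute with (5.1). So (5.3) follows by induction.

Let $h(\mathbf i)$ be the number of walks to $\nu$ with residue sequence $\mathbf i$. It is the rank of $\operatorname{Hom}(V(\mathbf i),S_\nu)$.

**Step 3: if $t$ is a tame walk to $\nu$ with residue sequence $\mathbf i$, then**
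$$\dim\operatorname{PHom}(V(\mathbf i),D_\nu)=\begin{cases}h(\mathbf i)&\text{if }t\text{ is good},\\0&\text{otherwise.}\end{cases}\tag{5.4}$$

We use Lemma 4.2(2). If $\nu$ is a core, then $V(\mathbf i)_F$ is a sum of $h(\mathbf i)$ copies of $Q_\nu=S_\nu$, and we are done.

Suppose $\nu$ has weight one. No projective module in its block has an irreducible character, because such a character would have defect zero.

If $t$ contains no core, then $V(\mathbf i)$ has character $\chi^\nu$ by Lemma 5.1(2). Its dimension is smaller than that of $Q_\nu$, so it has no summand $Q_\nu$.

Otherwise, let $\kappa$ be the last core of $t$. At that time the module is a direct sum of copies of the projective module $S_\kappa$. The remaining steps turn each copy into a projective module $Q$. By Lemma 5.1, $Q$ has character $\chi^\beta+\chi^\gamma$ with $\beta>\gamma$, where $\gamma$ is reached through the low step. Thus $Q$ is indecomposable, and $Q=Q_\gamma$ by (S1).

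Now $\nu\in\{\beta,\gamma\}$, so the number of copies is $h(\mathbf i)$. Moreover, $\nu=\gamma$ exactly when $t$ is good. This proves (5.4).

**Step 4.** Assume all walks to $\nu$ are tame. By (5.4), goodness depends only on the residue sequence, and $\dim\operatorname{PHom}(V_\ell,D_\nu)$ is the number of good walks.

If $t$ is not good, the vector (5.3) maps to zero under (5.2). So the image of $b_t$ is a combination of the images of the $b_s$ with $s\succ t$. By downward induction the good $b_t$ span, and hence form a basis. ∎

### 5.3 Proof of Theorem 2

**Part 1** is the spanning statement of Proposition 5.2, combined with Theorem 1(3).

**Part 2.** If $\nu$ is a core or $n<2p$, every walk is tame, and Proposition 5.2 applies.

Suppose $k<p$. We show that every dominant path to $\lambda$ is tame, and that it is good exactly when it is permissible. Each step changes one coordinate by $\pm1$, so a path is dominant exactly when it avoids $\xi_0=\xi_1$.

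At a dominant vertex $\mu$, the coordinates form a set of beta-numbers for $\mu[N_q]$. Since $|\mu|<p$, the partition $\mu$ is a core and $\mu_1+\mu_1'\le p$. Therefore $\mathcal B=\{\xi_1,\xi_2,\dots\}$ is closed under subtracting $p$ and contains every integer $\le\xi_1-p$.

The weight of $\mu[N_q]$ is then the number of $c\ge1$ with $\xi_0-cp\notin\mathcal B$. So it is zero on each wall $H_r$, and one in each alcove $A_r$.

Since $\nu$ is restricted, the final vertex satisfies $\xi_0-p\le\xi_1$. It therefore lies on some $H_r$ or in some $A_r$. In the first case $\nu$ is a core, and every dominant path is tame, good and permissible.

Suppose the final vertex lies in $A_r$. The initial vertex lies in none of these alcoves, so the path last enters $A_r$ from a wall $H_e$ with $e\in\{r-1,r\}$. That vertex is its last core, and the path is tame.

The entering step changes $\xi_0$ or $\xi_e=\xi_0-p$. In a core, the addable (or removable) nodes of a given residue correspond to the largest beta-numbers in one congruence class. So these two coordinates give the two options of Lemma 5.1(1). The lexicographically smaller option raises $\xi_e$ or lowers $\xi_0$, and so leads to $\xi_0-p<\xi_e$. Thus the step is low exactly when $e=r-1$, as required.

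**Part 3.** Apply Proposition 5.2 to the sizes $a,a+1,\dots,N$. Walks to $\nu$ are then the standard tableaux $T$ with $a(T)\ge a$. Evaluation at the generator of the induced module identifies $b_t$ with $u_T$.

These walks are tame if $\nu$ is a core or $N<2p$. Suppose $\lambda_1+\lambda_1'\le p$, and let $\alpha\subseteq\nu$. The hook lengths of $\alpha$ outside its first row are less than $p$. Those in its first row are distinct and at most $\nu_1+\lambda'_1\le2p-1$. So $\alpha$ has weight at most one, and again all walks are tame.

It remains to compare goodness of the walk from $(a)$ with goodness of $T$ as a walk from $\varnothing$. The two agree if the former contains a core. If it does not, the last core of $T$ is $(p-1)$, and the next step leads to $(p)$. That step is not low, so neither walk is good.

By (4.1), the good tableaux therefore form an adapted set.

**Part 4.** Let $J_1,\dots,J_\ell$ be the Jucys–Murphy elements of $P_\ell(z)$. We use the following known facts.

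- They commute, and $J_1+\dots+J_q$ is central in $P_q(z)$ [HR, En].
- They act triangularly on the integral basis $\{\mathsf m_t\}$ [BDE, Proposition 2.1].
- At $z=n$, suppose step $q$ of $t$ changes a coordinate to the new value $\xi$. Then the diagonal entry $c_t(q)$ is $\xi$ for even $q$, and $n-1-\xi$ for odd $q$ [BDE, Lemma 4.10].

By triangularity, the $g_t$ with a given sequence $c_t\bmod p$ form a basis of the corresponding generalised eigenspace of $\Delta_\ell(\lambda)$.

We first identify the eigenspaces of $L_\ell(\lambda)$. Over $\mathbb Q$, the central element $J_1+\dots+J_q$ acts on $\Delta_q(\mu)$ by the scalar $c_s(1)+\dots+c_s(q)$, for any path $s$ to $\mu$. By Proposition 3.1, it acts by the same scalar on the $\mu[N_q]$-isotypic component of $V_q$.

Taking successive isotypic components decomposes $V_\ell\otimes\mathbb Q$ into summands indexed by dominant paths $s$, and $J_q$ acts on the summand $s$ by $c_s(q)$. The sequence $c_s\bmod p$ and the residue sequence of $s$ determine each other. Hence the generalised eigenspaces of $L_\ell(\lambda)$ are the spaces $\operatorname{PHom}(V(\mathbf i),D_\nu)$. In particular, only eigenvalue sequences of dominant paths occur.

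Next, a non-dominant path $t$ cannot have $c_t\equiv c_s$ with $s$ dominant. Otherwise the coordinates $\xi_0,\dots,\xi_k$ of the two paths would agree at every time, as multisets modulo $p$. Take a time $q$ at which the vertex $\mu$ of $t$ has $\xi_0=\xi_1$. The set $\{\xi_0+p,\xi_1,\xi_2,\dots\}$ is closed under subtracting $p$, so $\mu[N_q+p]$ is a core. It would be the core of the partition of $N_q$ visited by $s$, which is impossible by size.

So $g_t$ lies in the radical whenever $t$ is not dominant. If $t$ is dominant, with residue sequence $\mathbf i$, its eigenspace in $\Delta_\ell(\lambda)$ has dimension $h(\mathbf i)$. By (5.4) and the proof of part 2, this eigenspace maps injectively to $L_\ell(\lambda)$ if $t$ is permissible, and to zero otherwise. ∎

## 6. Two examples

Both examples hold in every rank $k\ge|\lambda|$.

**Example 1.** Let $p=2$, $\delta=1$ and $\lambda=(1)$. Then $\nu=(2,1)$ is a core, and Theorem 1 gives
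$$\dim L_{2k}((1))={k\brace1}+2{k\brace2}+2{k\brace3}=3^{k-1}.$$

**Example 2.** Let $p=3$, $\delta=1$ and $\lambda=(2)$. Then $\nu=(2,2)$ has weight one. Its only good tableau has rows $12$ and $34$. Hence
$$\dim L_{2k}((2))={k\brace2}+{k\brace3}+{k\brace4}.$$
For $k=3$ this equals $4$. There are five dominant paths, and exactly one, the path through $(2,1,1)$, is not good. This agrees with Theorem 2(2).
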